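\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{pro}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stable continua of expansive homeomorphisms]{Stable continua of expansive homeomorphisms on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local stable continua of an expansive homeomorphism of a closed manifold need not be locally connected. This answers a question of J.~Rodriguez Hertz. It happens already in dimension three, the least possible, where we obtain a stable set that contains no arc. In dimension six it happens for a $C^\infty$ diffeomorphism. The same method gives a cw1-expansive homeomorphism of a closed 3-manifold that is not expansive, answering a question of Artigue. We also prove that every expansive homeomorphism of a compact metric space is the restriction of an expansive homeomorphism of a closed manifold to an isolated invariant set.
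\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an Anosov diffeomorphism, the points whose forward orbits stay close to a given one form an embedded disc. For a pseudo-Anosov map they form an arc or a finite star. Both kinds of maps are expansive, and it is natural to ask how much of this regularity follows from expansiveness alone.

\begin{definition}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. For $x\in X$ and $\eps>0$ put
\begin{align*}
W^s_\eps(x)&=\{y: d(f^n(x),f^n(y))\le\eps \text{ for all } n\ge0\},\\
W^u_\eps(x)&=\{y: d(f^n(x),f^n(y))\le\eps \text{ for all } n\le0\}.
\end{align*}
The components of these sets that contain $x$ are the \emph{local stable continuum} $C^s_\eps(x)$ and the \emph{local unstable continuum} $C^u_\eps(x)$. We call $f$ \emph{expansive} if there is $c>0$ with $W^s_c(x)\cap W^u_c(x)=\{x\}$ for all $x$. We call $f$ \emph{continuum-wise (cw) expansive} if there is $c>0$ for which all these intersections are totally disconnected.
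\end{definition}

Continuum-wise expansiveness is due to Kato \cite{Ka}. If $f$ is cw-expansive and $X$ is a non-degenerate Peano continuum, then $C^s_\eps(x)$ and $C^u_\eps(x)$ are non-degenerate for every $x$ and every $\eps>0$; see \cite{RH}. Lewowicz \cite{Le} and Hiraide \cite{Hi} proved that every expansive homeomorphism of a closed surface is conjugate to an Anosov or a pseudo-Anosov map. A central step in their work is that local stable continua are locally connected, and hence arcwise connected. The invariant foliations are then built from these arcs. In higher dimension a local product structure has been obtained on an open dense set when topologically hyperbolic periodic points are dense \cite{Vi,ABP}. In 2004 Rodriguez Hertz raised the following problem \cite[Question 2]{RH}, and pointed out that it was open even for expansive homeomorphisms of manifolds.

\begin{pro}
Are the local stable and unstable continua locally connected?
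\end{pro}

For cw-expansive homeomorphisms the answer is negative. Artigue \cite{Ar1} found a counterexample on the surface of genus two. He inserted a saddle with a comb-shaped stable set into the wandering set of a two-dimensional version of the Franks--Robinson diffeomorphism \cite{FR}. Sarmiento, Danton and Val\'erio \cite{SDV} recently obtained examples in every genus. By the theorem of Lewowicz and Hiraide none of these maps is expansive, and to our knowledge the expansive case has remained open.

In this paper we settle the expansive case in the negative. Section~\ref{sec:lc} gives an example in dimension three in which a whole stable set contains no arc. Section~\ref{sec:smooth} gives a smooth example. In Section~\ref{sec:cw} we answer a second question, due to Artigue \cite{Ar2}, and show that every expansive system occurs as an isolated piece of an expansive homeomorphism of a closed manifold.

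This paper has two points of contact with the work of Artigue, Carvalho, Cordeiro and Vieitez on cw-hyperbolicity \cite{ACCV}. The first is cwN-expansiveness, which concerns the way in which local stable and unstable continua meet. The second is a resemblance to the device behind their hyperbolic cw-metric, which goes back to Fathi \cite{Fa}: distance is replaced by a size that weighs iterates by powers of a constant, so that one iterate changes it by a controlled factor. In Section~\ref{sec:cw} such a size keeps the local stable continua of the inserted system from being joined together in the manifold. The plan of inserting a fixed point into a wandering set comes from \cite{Ar1}. What is new is a way of doing so that preserves expansiveness.

\section{Expansiveness and local connectedness}\label{sec:lc}

Throughout the paper $M$ denotes the connected sum $\T^3\#\T^3$. Products of metric spaces carry the maximum metric.

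\subsection{The main result}

The stable set of a fixed point $p$ of $F$ is $W^s(p)=\{x: F^n(x)\to p \text{ as } n\to+\infty\}$.

\begin{theorem}\label{main}
There is an expansive homeomorphism $F$ of $M$ with a fixed point $p$ such that $W^s(p)$ contains no arc. For every sufficiently small $\eps>0$ and every $x\in W^s(p)$, the set $C^s_\eps(x)$ is a non-degenerate continuum without arcs. In particular it is not locally connected.
\end{theorem}

\begin{corollary}\label{dims}
For $n=3$ and for every $n\ge5$ there is an expansive homeomorphism of a closed $n$-manifold with a fixed point whose small local stable continua are not locally connected.
\end{corollary}

The proof runs as follows. In the wandering set of the Franks--Robinson diffeomorphism, stable and unstable manifolds are curves in a three-dimensional space, so there is one dimension to spare. We find an invariant tube carrying a function $a$ that is constant on short stable arcs and strictly monotone on short unstable arcs. Then we change the map inside the tube without changing $a$. Two orbits that stay close in the future have the same value of $a$. Two distinct orbits that enter the tube and stay close in the past have different values of $a$. Hence expansiveness survives, and we have almost complete freedom in the level $a=0$. We use that freedom to create a fixed point whose stable set is modelled on the pseudo-circle.

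\subsection{A chart for the Franks--Robinson diffeomorphism}

We use the example of \cite{FR} in the following form.

\begin{theorem}[Franks and Robinson]\label{FR}
There is a $C^\infty$ quasi-Anosov diffeomorphism $f_0$ of $M$ with these properties.
\begin{enumerate}
\item The non-wandering set is the union of a hyperbolic attractor and a hyperbolic repeller. Its complement $W$ lies in the basins of both.
\item The stable and the unstable manifolds cut out on $W$ two $C^\infty$ foliations by curves, which are nowhere tangent.
\item There is a $C^\infty$ identification of $W$ with $(\R^2\times\R)\setminus\{0\}$ in which $f_0$ is a linear expansion $(u,z)\mapsto(Au,\mu z)$ and the stable foliation is tangent to $\partial_z$.
\end{enumerate}
\end{theorem}

Items (2) and (3) record how the example is built. One starts from a derived-from-Anosov map of $\T^3$ that preserves a foliation by parallel lines and is linear near its source. The punctured basin of the source is then glued, by a diffeomorphism, to the corresponding basin for the inverse map. Quasi-Anosov diffeomorphisms are expansive \cite{Ma1}.

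For $k\ge1$ let $f$ be the product of $k$ copies of $f_0^2$. It is an expansive diffeomorphism of $M^k$.

\begin{lemma}\label{chart}
There is an open $f$-invariant set $U\subset M^k$ with $C^\infty$ coordinates
\[
(a,b,w,\tau)\in(-3,3)^k\times(-3,3)^k\times\R^{k-1}\times\R
\]
in which $f(a,b,w,\tau)=(a,b,w,\tau+1)$, and which has the following property. For every compact $L\subset U$ there is $c>0$ such that, for distinct $x,y\in L$,
\begin{align}
y\in W^s_c(x)&\implies a(x)=a(y)\ \text{ and }\ b(x)\ne b(y),\label{s}\\
y\in W^u_c(x)&\implies b(x)=b(y)\ \text{ and }\ a(x)\ne a(y).\label{u}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that $k=1$, so that there is no coordinate $w$. We now write $f(u,z)=(Au,\mu z)$ for the square of $f_0$; thus $\mu>1$. Since $W$ is simply connected, both foliations are orientable, and the plane field $P$ that they span is the kernel of a smooth 1-form $\nu$. Being a square, $f$ preserves both orientations and multiplies $\nu$ by a positive function. Note that $\nu(\partial_z)=0$.

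\emph{An invariant curve transverse to $P$.} Choose a smooth map $e\colon(0,\infty)\to\R^2$ with
\[
\nu_{(0,z)}(e(z),0)>0\qquad\text{and}\qquad e(\mu z)=\mu^{-1}Ae(z).
\]
The first condition is convex and is preserved by the second, so a partition of unity on the circle $(0,\infty)/(z\sim\mu z)$ gives such a map. Put $v(z)=\int_0^z e$. The integral converges, because its part over $[\mu^{-j},\mu^{1-j}]$ is $A^{-j}\int_1^\mu e$. A change of variables gives $v(\mu z)=Av(z)$. Therefore the curve $\gamma(z)=(\eta v(z),z)$, where $\eta>0$, satisfies $\gamma(\mu z)=f(\gamma(z))$, and
\[
\nu(\gamma'(z))=\eta\,\nu_{\gamma(z)}(e(z),0).
\]
For small $\eta$ this is positive on $[1,\mu]$, and by invariance it is then positive everywhere. So $\gamma$ projects to an embedded circle $\bar\gamma\colon\R/\Z\to W/f$ transverse to $P$.

\emph{The coordinates.} On the closed manifold $W/f$ choose non-vanishing vector fields $Y^s$ and $Y^u$ tangent to the two foliations, with flows $\varphi^s$ and $\varphi^u$. By transversality, each of the maps
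\[
(\theta,\alpha,\sigma)\mapsto\varphi^s_\sigma\varphi^u_\alpha(\bar\gamma(\theta)),
\qquad
(\theta,\beta,\sigma)\mapsto\varphi^u_\sigma\varphi^s_\beta(\bar\gamma(\theta))
\]
parametrizes a tubular neighbourhood of $\bar\gamma$. Let $a$ and $\tau$ be the coordinates $\alpha$ and $\theta$ of the first parametrization. Let $b$ be the coordinate $\beta$ of the second. Then
\[
Y^sa=0\qquad\text{and}\qquad Y^ub=0.
\]
Along $\bar\gamma$ we have $a=b=0$ and $Y^ua=Y^sb=1$. Hence, for small $r$, the map $(a,b,\tau)$ is a diffeomorphism from a neighbourhood of $\bar\gamma$ onto $(-r,r)^2\times\R/\Z$, and $Y^ua>0$ and $Y^sb>0$ on that neighbourhood. Rescale $a$ and $b$, and let $U$ be the preimage of the neighbourhood in $W$. Since $\bar\gamma$ represents the deck transformation $f$, we get $U\cong(-3,3)^2\times\R$ with $f(a,b,\tau)=(a,b,\tau+1)$.

\emph{Proof of \eqref{s} and \eqref{u}.} Fix a small $\delta>0$. The local stable manifolds $W^s_\delta(q)$ of the points $q$ of the attractor cover a neighbourhood of the attractor \cite{HPPS}. Choose $n_0$ such that $f^{n_0}(L)$ lies in this neighbourhood. If $x\in L$ and $y\in W^s_c(x)$ with $c<\delta$, then $x$ and $y$ lie on one of the arcs $f^{-n_0}(W^s_{2\delta}(q))$. These arcs form a compact family of embedded $C^1$ arcs. So, for small $c$, the points $x$ and $y$ are joined by a stable arc short enough to lie in $U$. On this arc $a$ is constant and $b$ is strictly monotone, which gives \eqref{s}. The same argument with the repeller gives \eqref{u}.

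For general $k$ take the product of $k$ such charts, with coordinates $(a_i,b_i,\tau_i)$. Put $a=(a_i)$, $b=(b_i)$, $\tau=\tau_1$ and $w=(\tau_2-\tau_1,\dots,\tau_k-\tau_1)$. Then \eqref{s} and \eqref{u} follow factor by factor.
\end{proof}

\subsection{Plugs}

Let $K\subset U$ be the box $[-2,2]^{3k}$.

\begin{definition}
A \emph{plug} is a homeomorphism $F$ of $M^k$ that agrees with $f$ outside $K$. A point $x$ is \emph{forward trapped} if $F^n(x)\in K$ for all large $n$, and \emph{backward trapped} if $F^{-n}(x)\in K$ for all large $n$. It is \emph{trapped} if at least one of these holds.
\end{definition}

A plug satisfies $F(U)=U$ and $F(K)=f(K)$. Call $x$ and $y$ a \emph{$c$-pair} if $x\ne y$ and $d(F^n(x),F^n(y))\le c$ for all $n\in\Z$.

\begin{lemma}\label{pairs}
For every plug $F$ there is $c>0$ such that every $c$-pair $x,y$ lies in $U$ and satisfies both of the following.
\begin{enumerate}
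\item Either $x$ and $y$ are both forward trapped, or for some $n$ the points $F^n(x)$ and $F^n(y)$ have equal $a$ and different $b$.
\item Either $x$ and $y$ are both backward trapped, or for some $n$ the points $F^n(x)$ and $F^n(y)$ have equal $b$ and different $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q\in K$ and $F(q)\notin K$, then $F(q)\in f(K)\setminus K$. So $\tau(F(q))>2$, and from then on the orbit follows $f$. Consequently a point of $U$ that is not forward trapped eventually follows $f$, and it leaves every compact subset of $U$ for good. Similarly, if $q\in K$ and $F^{-1}(q)\notin K$, then $F^{-1}(q)=f^{-1}(q)$ has $\tau<-2$. So the same statement holds in backward time.

Let $L\subset U$ be a compact neighbourhood of $K\cup f(K)$. Choose an expansivity constant $c$ of $f$ that is small enough for Lemma~\ref{chart} to apply to $L$, and for the closed $c$-neighbourhood of $K\cup f(K)$ to lie in $L$. Given a $c$-pair, let $I$ be the set of times at which at least one of the two orbits is in $K$. If $I$ were empty, $x$ and $y$ would be a $c$-pair for $f$. So $I\neq\emptyset$, and $x,y\in U$.

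Suppose that $I$ has a largest element $n$. At time $n+1$ one of the two points is in $f(K)$, so both are in $L$, and afterwards both follow $f$. By \eqref{s} they have equal $a$ and different $b$ at time $n+1$.

Suppose instead that $I$ is unbounded above. Then one of the two points is forward trapped. The orbit of the other stays in $L$ at all large times, so it is forward trapped too. This proves (1).

If $I$ has a least element $n$, then both points are in $L$ at time $n$, and their earlier iterates are given by $f$. So \eqref{u} applies at time $n$. If $I$ is unbounded below, both points are backward trapped. This proves (2).
\end{proof}

\begin{corollary}\label{crit}
Let $F$ be a plug with $a\circ F=a$ on $U$, and let $c$ be as in Lemma~\ref{pairs}.
\begin{enumerate}
\item Suppose that $a=0$ at every trapped point, that $b=0$ at every backward trapped point, and that at most one point is trapped in both directions. Then $F$ is expansive.
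\item Suppose that $b\circ F=b$ on $U$ and that $a=b$ at every trapped point. Then both points of every $c$-pair are trapped in both directions.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x,y$ be a $c$-pair.

(1) Either alternative in Lemma~\ref{pairs}(1) gives $a(x)=a(y)$, and this equality persists along the orbits. By Lemma~\ref{pairs}(2) both points are then backward trapped. So $b=0$ along both orbits, and Lemma~\ref{pairs}(1) shows that both points are also forward trapped. This contradicts $x\neq y$.

(2) As $a$ and $b$ are constant along orbits, the second alternatives in Lemma~\ref{pairs}(1) and (2) cannot both hold. Hence $x$ and $y$ are trapped, so $a(x)=b(x)$ and $a(y)=b(y)$. Now neither of the second alternatives can hold.
\end{proof}

\subsection{A stable set without arcs}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $k=1$, with coordinates $(a,b,\tau)$, and let $p$ be the origin.

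\emph{A map of the annulus.} Let $\A=\R\times\R/\Z$, with coordinates $(\xi,s)$ and the flat metric. Let $\Sigma\subset\{|\xi|<1/4\}$ be a pseudo-circle \cite{Bi} separating the two ends of $\A$. We use only that $\Sigma$ is a continuum without arcs whose complement has two components, one for each end.

Each of these components is an open annulus. So there is a smooth function $h\colon\A\setminus\Sigma\to(0,\infty)$, without critical points, that equals $|\xi|$ where $|\xi|\ge1/4$, is less than $1/4$ elsewhere, and tends to $0$ at $\Sigma$. Let $X=\eta\nabla h$. Here $\eta$ is a smooth function on $\A\setminus\Sigma$, positive for $|\xi|<1$ and zero for $|\xi|\ge1$, and so small that
\begin{equation}\label{small}
|X|\le\min\{1/4,\ \dist(\cdot,\Sigma)\}.
\end{equation}
By \eqref{small} and Gronwall's inequality, the flow $\phi_t$ of $X$ is complete, and $\phi_{\pm1}$ moves each point by at most twice its distance to $\Sigma$. Hence the flow extends continuously to $\A$ by the identity on $\Sigma$.

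Let $\kappa$ be the odd homeomorphism of $\R$ with $\kappa(\xi)=\xi/2$ on $[0,1]$, $\kappa(\xi)=\xi$ on $[2,\infty)$, and $\kappa$ affine on $[1,2]$. Define
\[
R(\xi,s)=\phi_1(\kappa(2\xi),s)\qquad\text{for }|\xi|\le1.
\]
If $|\xi|\le1/2$ then $\kappa(2\xi)=\xi$. If $1/2<|\xi|\le1$ then $|\kappa(2\xi)|=3|\xi|-1>|\xi|$. Thus $R$ fixes $\Sigma$ pointwise, and $h\circ R>h$ on $\{|\xi|\le1\}\setminus\Sigma$. The sets $\{|\xi|\le1,\ h\ge h_0\}$ with $h_0>0$ are compact, so
\begin{equation}\label{escape}
\text{every forward $R$-orbit that stays in $\{|\xi|\le1\}$ lies in $\Sigma$.}
\end{equation}

\emph{The plug.} Put
\[
\Delta=\min\Bigl\{1,\ \tfrac12\max\{|a|,|b|,|\tau|\}\Bigr\},
\qquad
V(a,b,\tau)=(a,b,\tau+\Delta).
\]
Since $\Delta$ is $\frac12$-Lipschitz in $\tau$, the map $V$ is a homeomorphism of $U$. It agrees with $f$ outside $K$.

On the region $\tau<0$ we also use the coordinates $(a,\xi,s)$, where
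\[
\xi=b/|\tau|,\qquad s=-\log_2|\tau|.
\]
We regard $(\xi,s)$ as a point of the universal cover of $\A$, and we denote by $\widetilde\Sigma$ and $\widetilde X$ the lifts of $\Sigma$ and $X$. Choose a smooth function $\beta(a,s)$ with values in $[0,1]$, equal to $1$ if $|a|\le1/2$ and $s\ge2$, and equal to $0$ if $|a|\ge1$ or $s\le1$. Let
\[
H_1(a,\xi,s)=\bigl(a,\ (1-\beta)\xi+\beta\kappa(\xi),\ s\bigr).
\]
Let $H_2$ be the time-one map of $\beta\widetilde X$ on each level of $a$, extended by the identity on $\widetilde\Sigma$. As above, \eqref{small} shows that $H_2$ is a homeomorphism.

The homeomorphism $H=H_2\circ H_1$ preserves $a$ and changes $s$ by at most $1/4$. It is the identity outside $\{|a|\le1,\ |\xi|\le2,\ s\ge1\}$. These facts show that it extends, by the identity on $\tau\ge0$, to a homeomorphism of $U$ supported in $[-1,1]^2\times[-\frac12,0]$. The preimage of this last set under $f$ lies in $K$. Therefore
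\[
F=H\circ V\ \text{ on }U,\qquad F=f\ \text{ elsewhere}
\]
defines a plug. It preserves $a$ and fixes $p$.

We claim that
\begin{equation}\label{lyap}
\tau\circ F-\tau\ \ge\ \tfrac45\Delta\qquad\text{on }U.
\end{equation}
Write $\tau'=\tau+\Delta$. The map $H$ changes this coordinate only if $-\frac12\le\tau'<0$, and then by at most $(2^{1/4}-1)|\tau'|\le|\tau'|/5$. In that case $|\tau'|\le\Delta$, because either $\Delta=1$ or $\Delta\ge|\tau|/2$. This proves \eqref{lyap}.

\emph{Expansiveness.} By \eqref{lyap}, $\Delta$ is summable along a trapped half-orbit, so that half-orbit converges to $p$. In particular $a=0$ at every trapped point. Moreover, $\tau$ is strictly increasing along every orbit in $U$ other than $\{p\}$. So $\tau<0$ along a forward trapped orbit other than $\{p\}$, and $\tau>0$ along a backward trapped one. Thus only $p$ is trapped in both directions. Where $\tau>0$ we have $F=V$, which preserves $b$. Hence $b=0$ at every backward trapped point. By Corollary~\ref{crit}(1), $F$ is expansive.

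\emph{The stable set.} The set $W^s(p)$ is the set of forward trapped points. Put
\[
Z=\{(0,\xi,s):(\xi,s)\in\widetilde\Sigma,\ s\ge2\}.
\]
Let $x\in W^s(p)\setminus\{p\}$ and write $F^n(x)=(0,b_n,\tau_n)$ and $\xi_n=b_n/|\tau_n|$. Fix $n_0$ such that $-\frac14\le\tau_n<0$ and $|b_n|\le1$ for all $n\ge n_0$.

Suppose that $|\xi_n|>1$ for some $n\ge n_0$. Then $V$ sends $\tau_n$ to $\tau'=\tau_n+|b_n|/2$. This number is negative, since $\tau_{n+1}<0$ and $H$ preserves the sign of $\tau$. So $|\tau'|<|b_n|/2$. The point $V(F^n(x))$ therefore has $|\xi|>2$ and is fixed by $H$. Hence $b_{n+1}=b_n$ and $|\xi_{n+1}|>1$. By induction the sequence $(b_n)$ is eventually a non-zero constant, which is absurd.

So $|\xi_n|\le1$ for all $n\ge n_0$. At these points $V$ acts by $(\xi,s)\mapsto(2\xi,s+1)$, and $\beta=1$ while $H$ is applied. Thus the orbit projects to an $R$-orbit in $\A$ that stays in $\{|\xi|\le1\}$. By \eqref{escape}, $F^{n_0}(x)\in Z$. Conversely, $F$ acts on $Z$ by $s\mapsto s+1$. Therefore
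\[
W^s(p)=\bigcup_{n\ge0}F^{-n}(Z\cup\{p\}).
\]
This is a countable union of compact sets. If it contained an arc, Baire's theorem would give an arc in $Z$. A short subarc would then project injectively to $\Sigma$, which is impossible.

Finally, let $\eps$ be so small that the $2\eps$-ball about $p$ lies in $K$. If $x\in W^s(p)$, then every point of $W^s_\eps(x)$ is forward trapped. So $C^s_\eps(x)\subset W^s(p)$ contains no arc. It is non-degenerate by the result of \cite{RH} recalled in the introduction. A locally connected continuum is arcwise connected, so $C^s_\eps(x)$ is not locally connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dims}]
For $n\ge5$ take the product of $F$ with a linear Anosov map of $\T^{n-3}$. It is expansive. For small $\eps$ the local stable continuum of $(p,0)$ projects onto $C^s_\eps(p)$. Continuous images of locally connected continua are locally connected, so the former cannot be locally connected.
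\end{proof}

Products do not reach dimension four, and we leave that case open.

\begin{question}
Are the local stable continua of every expansive homeomorphism of a closed 4-manifold locally connected?
\end{question}

\section{Expansive diffeomorphisms}\label{sec:smooth}

The map in Theorem~\ref{main} is only a homeomorphism. In this section we show that smoothness does not restore local connectedness.

\begin{theorem}\label{smooth}
There is an expansive $C^\infty$ diffeomorphism of the closed 6-manifold $M^2$ with a fixed point $p$ such that $C^s_\eps(p)$ is not locally connected for any sufficiently small $\eps>0$.
\end{theorem}

\begin{proof}
We take $k=2$, so that $a,b\in(-3,3)^2$ and $w,\tau\in\R$, and we let $p$ be the origin. Let $(r,\theta)$ be polar coordinates for $b$. Let $\psi\ge0$ be a smooth function on the circle whose zero set is a Cantor set $C$. The vector field
\[
Y_0=-e^{-1/r^2}\partial_r+\bigl(|a|^2+w^2+\tau^2+e^{-1/r}\psi(\theta)\bigr)\partial_\tau
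\]
is smooth on $U$, where $|a|$ is the Euclidean norm and the two terms involving $r$ are extended by zero at $b=0$. Let $\chi\colon U\to[0,1]$ be smooth, supported in $[-1,1]^6$, and equal to $1$ near $p$. Put $Y=\chi Y_0+(1-\chi)\partial_\tau$. The time-one map of $Y$ agrees with $f$ outside $K$, so it defines a $C^\infty$ plug $F$.

Along the flow, $a$, $w$ and $\theta$ are constant, $\tau$ is non-decreasing and $r$ is non-increasing. On the limit set of a bounded half-orbit both $\tau$ and $r$ are constant, so $Y$ vanishes there. The only zero of $Y$ is $p$. Hence trapped half-orbits converge to $p$, and $a=0$ and $w=0$ on them. On a backward trapped orbit, $r$ is non-increasing and tends to $0$ in the past, so $b=0$. On an orbit trapped in both directions we also have $\tau=0$, so it is $\{p\}$. By Corollary~\ref{crit}(1), $F$ is expansive.

Consider a forward trapped orbit with $b\ne0$. Near $p$ it satisfies
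\[
-\frac{d\tau}{dr}\ \ge\ \psi(\theta)\,e^{1/r^2-1/r}.
\]
The exponential is not integrable at $r=0$, while $\tau$ stays bounded as $r\to0$. So $\theta\in C$. It follows that, for small $\eps$, every point of $W^s_\eps(p)$ with $b\ne0$ has $\theta\in C$.

For small $\rho>0$ let
\[
E=\{a=0,\ w=0,\ -\rho\le\tau\le0,\ r\le\rho,\ \text{and } b=0\text{ or }\theta\in C\}.
\]
On $E$ we have $\dot\tau=\tau^2$, so the forward flow preserves $E$. The set $E$ is connected and contains $p$. Hence $E\subset C^s_\eps(p)$ once $\rho$ is small enough. Take $x\in E$ with $b\neq0$. Near $x$ the function $\theta$ maps $C^s_\eps(p)$ continuously into the Cantor set $C$, and it is not constant on any neighbourhood of $x$ in $E$. So $x$ has no small connected neighbourhood in $C^s_\eps(p)$.
\end{proof}

\begin{question}
Does an expansive $C^\infty$ diffeomorphism of a closed 3-manifold have locally connected local stable continua?
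\end{question}

\section{CwN-expansiveness on manifolds}\label{sec:cw}

The following notion, from \cite{Ar2,ACCV}, measures how local stable and unstable continua meet.

\begin{definition}
A cw-expansive homeomorphism is \emph{cwN-expansive} if there is $c>0$ such that $C^s_c(x)\cap C^u_c(x)$ has at most $N$ points for every $x$.
\end{definition}

A cw1-expansive homeomorphism is expansive if the space is a closed surface \cite{Ar2}, or if it has the cw-local product structure \cite[Theorem 3.1]{ACCV}. Artigue asked whether cw1-expansiveness implies expansiveness on every Peano continuum \cite[Problem 5.3.1]{Ar2}. It does not, even on a manifold.

\begin{theorem}\label{cw1}
There is a cw1-expansive homeomorphism of the closed 3-manifold $M$ that has a Cantor set of fixed points, and hence is not expansive.
\end{theorem}

\begin{proof}
We take $k=1$. Let $C\subset[-1,1]$ be a Cantor set and $D=\{(t,t):t\in C\}$. Let $\delta(a,b)$ be the distance from $(a,b)$ to $D$ in the maximum norm. The formula
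\[
F(a,b,\tau)=\Bigl(a,\ b,\ \tau+\min\bigl\{1,\max\{\tfrac12|\tau|,\delta(a,b)\}\bigr\}\Bigr)
\]
defines a plug that preserves $a$ and $b$ and fixes every point of $\Lambda=D\times\{0\}$. Along a trapped half-orbit the increments of $\tau$ tend to zero, so $(a,b)\in D$ and $\tau\to0$. As $\tau$ is monotone, the points trapped in both directions are exactly those of $\Lambda$.

By Corollary~\ref{crit}(2), every $c$-pair lies in $\Lambda$ when $c$ is small. Thus $F$ is cw-expansive, and $W^s_c(x)\cap W^u_c(x)=\{x\}$ for $x\notin\Lambda$. Let $x\in\Lambda$. For small $c$ all points of $W^s_c(x)$ are forward trapped, so $(a,b)$ maps $C^s_c(x)$ into the Cantor set $D$. Hence $(a,b)$ is constant on $C^s_c(x)$, and $C^s_c(x)\cap\Lambda=\{x\}$. Therefore $C^s_c(x)\cap C^u_c(x)=\{x\}$.
\end{proof}

With more spare dimensions, the Cantor set of fixed points can be replaced by an arbitrary finite-dimensional system. Recall that a compact metric space has finite dimension if it admits an expansive homeomorphism \cite{Ma2}, or merely a cw-expansive one \cite{Ka}. A compact invariant set is \emph{isolated} if it is the largest invariant set in one of its neighbourhoods.

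\begin{theorem}\label{univ}
Let $g$ be a homeomorphism of a non-empty compact metric space $\Lambda$ of finite dimension $\ell$, and let $k=4\ell+3$. There are an embedding $\Lambda\subset M^k$ and a homeomorphism $F$ of $M^k$ with the following properties.
\begin{enumerate}
\item $\Lambda$ is an isolated invariant set of $F$, and $F|_\Lambda=g$.
\item For some $c>0$, every $c$-pair of $F$ lies in $\Lambda$.
\item $F$ is expansive, cw-expansive or cwN-expansive if and only if $g$ has the same property.
\item $h_{\mathrm{top}}(F)=\max\{h_{\mathrm{top}}(g),h_{\mathrm{top}}(f)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=2\ell+1$, so that $k-1=2m$. The space $\Lambda$ embeds in $\R^m$. By Lemma~\ref{klee} below and a rescaling, we may assume that $\Lambda\subset[-1,1]^{2m}$ and that there is an isotopy $(G_t)_{t\in[0,1]}$ of $\R^{2m}$, supported in $[-1,1]^{2m}$, with $G_0=\mathrm{id}$ and $G_1|_\Lambda=g$. Write $G=G_1$. In this proof $|\cdot|$ is the maximum norm.

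\emph{The size function.} We have no control on the rate at which $G$-orbits approach $\Lambda$. As in the construction of a hyperbolic metric \cite{Fa,ACCV}, we therefore change the way distance is measured. Let
\[
\omega(w)=\sup_{j\in\Z}\ \bigl(\tfrac34\bigr)^{|j|}\min\bigl\{1,\dist(G^j(w),\Lambda)\bigr\}.
\]
This function is continuous, takes values in $[0,1]$, vanishes exactly on $\Lambda$, and equals $1$ for $|w|\ge2$. It satisfies
\begin{equation}\label{size}
\omega(G^n(w))\ \ge\ \bigl(\tfrac34\bigr)^{|n|}\omega(w)\qquad\text{for all }n\in\Z.
\end{equation}

\emph{The plug.} Let $\beta(a,b,\tau)$ be a continuous function with values in $[0,1]$, equal to $1$ if $\max\{|a|,|b|,|\tau|\}\le1/2$ and equal to $0$ if this maximum is at least $1$. Put
\begin{align*}
\Delta&=\min\Bigl\{1,\ \max\bigl\{\tfrac12|\tau|,\ |a|,\ |b|,\ \omega(w)\bigr\}\Bigr\},\\
V(a,b,w,\tau)&=(a,b,w,\tau+\Delta),\\
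H(a,b,w,\tau)&=(a,b,G_{\beta(a,b,\tau)}(w),\tau).
\end{align*}
Both $V$ and $H$ are homeomorphisms of $U$. The map $V$ agrees with $f$ outside $K$, and $H$ is supported in $[-1,1]^{3k}\subset f(K)$. So $F=H\circ V$ defines a plug. It preserves $a$ and $b$, and $\tau\circ F=\tau+\Delta$. We identify $\Lambda$ with $\{(0,0,w,0):w\in\Lambda\}$, which is the zero set of $\Delta$. Then $F|_\Lambda=g$.

Along a trapped half-orbit $\Delta$ tends to $0$, so $a=b=0$ and $\tau\to0$. On an orbit trapped in both directions, $\tau$ and hence $\Delta$ vanish identically. So the points trapped in both directions are those of $\Lambda$. This proves (1), with $K$ as isolating neighbourhood. Item (2) follows from Corollary~\ref{crit}(2).

\emph{Local stable and unstable sets.} Let $y$ be a trapped point, and write $F^n(y)=(0,0,w_n,\tau_n)$. We claim that
\begin{equation}\label{exact}
|\tau_0|\le\tfrac12\implies w_0\in\Lambda.
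\end{equation}
Suppose first that $y$ is forward trapped. For $n\ge0$ we have $-\frac12\le\tau_n\le0$, so $w_n=G^n(w_0)$. From $\Delta\ge|\tau|/2$ we get $|\tau_n|\le2^{-n}$. From $\Delta\ge\omega$ we get
\[
\omega(w_n)\le\tau_{n+1}-\tau_n\le2^{-n}.
\]
By \eqref{size}, $\omega(w_0)=0$. Suppose now that $y$ is backward trapped. For $n\ge1$ we have $0\le\tau_{-n}\le\frac23\tau_{-n+1}$ and $w_{-n}=G^{-n}(w_0)$. Thus
\[
\omega(w_{-n})\le\tau_{-n+1}\le\bigl(\tfrac23\bigr)^{n-1}.
\]
Since $\frac23<\frac34$, inequality \eqref{size} again gives $\omega(w_0)=0$. This proves \eqref{exact}.

\emph{Proof of (3).} Each of the three properties passes to closed invariant subsets. For expansiveness and cw-expansiveness the converse is immediate from (2).

Suppose that $g$ is cwN-expansive with constant $c_0$, for the metric induced by $M^k$. Let $\pi(0,0,w,\tau)=(0,0,w,0)$. Let $x\in\Lambda$ and let $c$ be small, independently of $x$. Every $y\in W^s_c(x)$ is forward trapped, with $|\tau|\le1/2$ along its forward orbit. By \eqref{exact}, $\pi(y)\in\Lambda$, and $\pi(F^n(y))=g^n(\pi(y))$ for $n\ge0$. By the uniform continuity of $\pi$, the connected set $\pi(C^s_c(x))$ lies in the local stable continuum of size $c_0$ of $x$ for $g$. The same holds for unstable continua.

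By (2), the set $C^s_c(x)\cap C^u_c(x)$ lies in $\Lambda$, where $\pi$ is the identity. So it is contained in the corresponding intersection for $g$, and it has at most $N$ points. For $x\notin\Lambda$ it equals $\{x\}$, again by (2).

\emph{Proof of (4).} On $U\setminus\Lambda$ the coordinate $\tau$ strictly increases under $F$, so this set contains no recurrent point. Thus every ergodic measure of $F$ is carried by $\Lambda$ or by $M^k\setminus U$. On the latter set $F=f$, and it carries every invariant measure of $f$. The variational principle gives (4).
\end{proof}

The extension used above is a form of a trick of Klee \cite{Kl}.

\begin{lemma}\label{klee}
Let $g$ be a homeomorphism of a compact set $\Lambda\subset\R^m$. There is a compactly supported isotopy of $\R^m\times\R^m$ from the identity to a map $G$ with $G(x,0)=(g(x),0)$ for all $x\in\Lambda$.
\end{lemma}

\begin{proof}
Extend $g$ and $g^{-1}$ to continuous maps $g_+,g_-\colon\R^m\to\R^m$. Apply in turn the four shears that send $(x,v)$ to
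\[
(x,\ v+g_+(x)),\qquad(x-g_-(v),\ v),\qquad(x+v,\ v),\qquad(x,\ v-x).
\]
For $x\in\Lambda$ they move $(x,0)$ to $(x,g(x))$, then to $(0,g(x))$, then to $(g(x),g(x))$, and finally to $(g(x),0)$.

Each shear is the time-one map of a vector field that is tangent to one factor and depends only on the other. Multiply these fields by a smooth compactly supported function equal to $1$ on a ball that contains all the trajectories just described. Each new field is Lipschitz in the factor that it moves and continuous in the other, so it has a continuous flow. The composition of the four time-$t$ maps is the required isotopy.
\end{proof}

On a closed surface, an expansive homeomorphism has a Markov partition and its entropy is the logarithm of an algebraic number. Theorem~\ref{univ} shows that both facts fail on manifolds in general.

\begin{corollary}
Every sufficiently large real number is the topological entropy of an expansive homeomorphism of the closed 9-manifold $M^3$. In particular, this manifold carries expansive homeomorphisms that are not finitely presented in the sense of Fried \cite{Fr}.
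\end{corollary}

\begin{proof}
Every positive number is the entropy of a two-sided subshift, for instance a $\beta$-shift. Apply Theorem~\ref{univ} with $\ell=0$. A finitely presented system is a finite-to-one factor of a subshift of finite type \cite{Fr}, so its entropy is the logarithm of an algebraic number.
\end{proof}

All our constructions take place in a wandering set, and they say nothing about the following question.

\begin{question}
Can the examples of Theorems~\ref{main} and \ref{smooth} be replaced by transitive ones, possibly in higher dimension?
\end{question}

\end{document}
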